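# A short elementary proof that the Hilbert shift quotient has infinite distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Rosendal proved that the unit sphere of $\ell^2(\mathbb Z)$ modulo shifts has no bilipschitz embedding into Hilbert space. We give a short proof that uses only finite sums and quotes no nonembeddability theorem. It rests on explicit finitely supported sequences, indexed by matrices over $\mathbb F_2$, whose quotient distances can be computed exactly.

## 1. Introduction

Let $\mathcal H=\ell^2(\mathbb Z;\mathbb R)$, let $\mathbb S$ be its unit sphere, and put $(\tau_tf)(j)=f(j-t)$. The orbit space $\mathcal H/\mathbb Z$ carries the metric $d([f],[g])=\inf_t\|\tau_tf-g\|$. For unit vectors,
$$
d([f],[g])^2=2-2\sup_{t\in\mathbb Z}\langle\tau_tf,g\rangle. \tag{1}
$$
The *Hilbert distortion* $c_2(X)$ of a metric space $(X,d)$ is the infimum of all $D$ for which some map $\phi$ from $X$ to a real Hilbert space satisfies
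$$
d(p,q)\le\|\phi(p)-\phi(q)\|\le D\,d(p,q)\qquad(p,q\in X). \tag{2}
$$
It is $\infty$ if there is no such $D$.

**Theorem (Das–Rosendal [4]).** *We have $c_2(\mathbb S/\mathbb Z)=\infty$. In particular, neither $\mathbb S/\mathbb Z$ nor $\mathcal H/\mathbb Z$ admits a bilipschitz embedding into Hilbert space.*

**Previous work.** Cahill, Iverson and Mixon [3, Problem 48] asked whether $c_2(\mathcal H/\mathbb Z)$ is finite, and obtained the lower bound $1.3$. The question was recorded as open in [2] and settled in [4]. The proof in [4], the only one I know of, has four steps.

1. Embed flat $n$-tori almost isometrically, after rescaling, in the sphere of $\ell^2(\mathbb Z^n)$ modulo $\mathbb Z^n$. This uses Fourier integrals and a kernel estimate.
2. Transfer finite subsets to $\mathbb S/\mathbb Z$ by truncation and a coding of coordinates.
3. Use the fact, proved with ultraproducts, that $c_2$ is determined by finite subsets.
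4. Invoke the theorem of Khot and Naor [6] that some flat $n$-tori have distortion at least $c\sqrt n$.

**What is new.** The contribution of this note is a simpler proof, given in full in Section 2. It needs no tori, existence theorem for lattices, integral estimates, truncation or ultraproducts. The new ingredient is Lemma 1, which turns any word metric on a finite $\mathbb F_2$-vector space into an exact formula for distances in $\mathbb S/\mathbb Z$. With it, the Khot–Naor theorem can be replaced by one application of Parseval's identity on a finite group (Lemma 2).

Section 3, which is not needed for the theorem, derives three strengthenings that are not stated in [4].

**Borrowed ideas.** Coding integer vectors by their digits is the classical Kronecker substitution, also used in [4]. Spectral gaps are a standard obstruction to embeddings [7]. Lemma 2 expresses the known spectral gap of the bilinear forms graph (see [5]). Its proof follows the Fourier argument that Khot and Naor use for quotients of the Hamming cube [6, Section 3].

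## 2. The proof

**Lemma 1.** *Let the list $s_1,\dots,s_n$ span a vector space $G$ over $\mathbb F_2$. For $z\in G$, let $|z|$ be the least number of terms of the list that sum to $z$. Let $m\ge1$ be an integer and $\rho=\sqrt{m/(m+1)}$. Then there are unit vectors $f_x\in\mathcal H$, for $x\in G$, such that*
$$
d([f_x],[f_y])^2=2-2\rho^{|y-x|}\qquad(x,y\in G).
$$

*Proof.* Start with two interlaced combs of norm one, indexed by $\mathbb F_2$:
$$
g_0=\frac{\mathbf 1_{\{0,2,\dots,2m\}}}{\sqrt{m+1}},\qquad
g_1=\frac{\mathbf 1_{\{1,3,\dots,2m-1\}}}{\sqrt m}.
$$
A shift of either comb meets the other in at most $m$ teeth, and the shift by $1$ meets it in exactly $m$. Let $\alpha,\beta\in\mathbb F_2$ and $w\in\mathbb Z$. By parity, $\langle\tau_wg_\alpha,g_\beta\rangle=0$ unless $\beta=\alpha+w$ in $\mathbb F_2$. In that case
$$
0\le\langle\tau_wg_\alpha,g_{\alpha+w}\rangle\le
\begin{cases}1&\text{if $w$ is even},\\ \rho&\text{if $w$ is odd},\end{cases}
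\tag{3}
$$
with equality on the right when $w\in\{0,1\}$.

Next we put one comb in each of $n$ digits. The additive map $\theta(u)=\sum_{i=1}^n u_i(4m+1)^{i-1}$ is injective on $W=\{-2m,\dots,2m\}^n$, because the allowed digits are distinct modulo $4m+1$. For $\alpha\in\mathbb F_2^n$, define $h_\alpha\in\mathcal H$ by
$$
h_\alpha(\theta(u))=\prod_{i=1}^n g_{\alpha_i}(u_i)\qquad\big(u\in\{0,\dots,2m\}^n\big),
$$
and $h_\alpha=0$ elsewhere. The linear map $\pi\colon\mathbb F_2^n\to G$ given by $\pi(\alpha)=\sum_i\alpha_is_i$ is onto, so all its fibres have the same size $K$. Put
$$
f_x=\frac1{\sqrt K}\sum_{\pi(\alpha)=x}h_\alpha .
$$

We now compute $\langle\tau_tf_x,f_y\rangle$. For $u,v\in\{0,\dots,2m\}^n$, the shift by $t$ carries $\theta(u)$ to $\theta(v)$ exactly when $t=\theta(v-u)$. So the inner product vanishes unless $t=\theta(w)$ for some $w\in W$. For such $t$, injectivity forces $v=u+w$, and hence
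$$
\langle\tau_th_\alpha,h_\beta\rangle
=\sum_{u}\prod_{i=1}^n g_{\alpha_i}(u_i)\,g_{\beta_i}(u_i+w_i)
=\prod_{i=1}^n\langle\tau_{w_i}g_{\alpha_i},g_{\beta_i}\rangle .
$$
This is zero unless $\beta=\alpha+w$ modulo $2$. Therefore $\langle\tau_tf_x,f_y\rangle=0$ unless $\sum_iw_is_i=y-x$, and in that case
$$
\langle\tau_tf_x,f_y\rangle
=\frac1K\sum_{\pi(\alpha)=x}\ \prod_{i=1}^n\langle\tau_{w_i}g_{\alpha_i},g_{\alpha_i+w_i}\rangle. \tag{4}
$$

Taking $y=x$ and $w=0$ gives $\|f_x\|=1$. In general, if $\sum_iw_is_i=y-x$, then at least $|y-x|$ of the $w_i$ are odd. By (3), the average (4) is then at most $\rho^{|y-x|}$. Equality holds when $w\in\{0,1\}^n$ selects a shortest representation of $y-x$. Now apply (1). ∎

Now let $G$ be the space of $k\times k$ matrices over $\mathbb F_2$. Let $s_1,\dots,s_n$ list the matrices $ab^{T}$, where $a,b\in\mathbb F_2^k$. These span $G$ and have rank at most one. Since rank is subadditive, the identity matrix $I$ is not a sum of fewer than $k$ of them. Thus
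$$
|ab^T|\le1\qquad\text{and}\qquad |I|\ge k. \tag{5}
$$
In Hilbert space, however, a step by $I$ is on average not much longer than a step by $ab^T$.

**Lemma 2.** *Let $F$ be any map from $G$ to a real Hilbert space. For independent uniformly random $x\in G$ and $a,b\in\mathbb F_2^k$,*
$$
\mathbb E\,\|F(x+I)-F(x)\|^2\le4\,\mathbb E\,\|F(x+ab^T)-F(x)\|^2 .
$$

*Proof.* The characters $\chi_\xi(x)=(-1)^{\sum_{i,j}\xi_{ij}x_{ij}}$, for $\xi\in G$, form an orthonormal basis of the real functions on $G$. Write $F=\sum_\xi\chi_\xi v_\xi$ with vector coefficients $v_\xi$. For each $z\in G$, orthonormality gives
$$
\mathbb E_x\|F(x+z)-F(x)\|^2=4\sum_{\xi:\ \chi_\xi(z)=-1}\|v_\xi\|^2. \tag{6}
$$
Put $V=\sum_{\xi\ne0}\|v_\xi\|^2$. For $z=I$, the quantity (6) is at most $4V$.

If $\xi\ne0$, then $\xi b\ne0$ with probability at least $1/2$. Given such a $b$, we have $a^T\xi b=1$ with probability $1/2$. So $\chi_\xi(ab^T)=(-1)^{a^T\xi b}$ equals $-1$ with probability at least $1/4$. Hence the mean of (6) over $z=ab^T$ is at least $V$. ∎

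**Proof of the theorem.** Suppose that $\phi$ satisfies (2) on $\mathbb S/\mathbb Z$. Given $k,m\ge1$, take the vectors $f_x$ from Lemma 1 and apply Lemma 2 to $F(x)=\phi([f_x])$. By (2) and (5),
$$
2-2\rho^k\le4D^2(2-2\rho),
$$
that is,
$$
4D^2\ge1+\rho+\dots+\rho^{k-1}.
$$
As $m\to\infty$ we have $\rho\to1$, so $4D^2\ge k$. This cannot hold for every $k$. Thus $c_2(\mathbb S/\mathbb Z)=\infty$. The same holds for $\mathcal H/\mathbb Z$, which contains $\mathbb S/\mathbb Z$ as a metric subspace. ∎

## 3. Further consequences

The same two lemmas give more. Part (c) below is an analogue of a theorem of Andoni, Naor and Neiman [1] on Wasserstein spaces.

**Corollary.**

**(a)** *Let $\phi$ be a uniformly continuous map from $\mathbb S/\mathbb Z$ to a Hilbert space, and let $\varepsilon>0$. Then there are $p,q$ with $d(p,q)\ge\sqrt2-\varepsilon$ and $\|\phi(p)-\phi(q)\|\le\varepsilon$. In particular, $\mathbb S/\mathbb Z$ is not uniformly homeomorphic to a subset of Hilbert space.*

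**(b)** *The space $\mathcal H/\mathbb Z$ has no coarse embedding into Hilbert space.*

**(c)** *For every finite metric space $(X,\delta)$, the space $(X,\sqrt\delta)$ embeds into $\mathbb S/\mathbb Z$, after rescaling, with distortion arbitrarily close to $1$.*

*Proof.* (a) Choose $m$ so large that points at distance at most $\sqrt{2-2\rho}$ have images at distance at most $\varepsilon/2$. Then choose $k$ with $\sqrt{2-2\rho^k}\ge\sqrt2-\varepsilon$. By Lemmas 1 and 2, some pair $p=[f_x]$, $q=[f_{x+I}]$ has the required properties.

(b) A coarse embedding $\phi$ sends pairs at distance at most $1$ to pairs at distance at most some constant $B$. It also satisfies $\|\phi(p)-\phi(q)\|>2B$ whenever $d(p,q)$ is large enough.

Put $p_x=[f_x/\sqrt{2-2\rho}\,]$. Then $d(p_x,p_{x+ab^T})\le1$, so Lemma 2 gives an $x$ with $\|\phi(p_{x+I})-\phi(p_x)\|\le2B$. But $d(p_x,p_{x+I})^2\ge1+\rho+\dots+\rho^{k-1}$, which can be made arbitrarily large. This is a contradiction.

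(c) The metric $\lceil N\delta\rceil/N$ tends to $\delta$ as $N\to\infty$, so after rescaling we may assume that $\delta$ takes integer values. Join each pair of distinct points $p,q\in X$ by a new path with $\delta(p,q)$ edges. This gives a finite connected graph whose path metric extends $\delta$.

Take an $\mathbb F_2$-vector space with one basis vector $e_v$ for each vertex $v$. Apply Lemma 1 to the list of vectors $e_u+e_v$, where $uv$ is an edge, and to their span. We claim that $|e_p+e_q|=\delta(p,q)$ for distinct $p,q\in X$. The edge vectors along a shortest path from $p$ to $q$ sum to $e_p+e_q$. Conversely, a set of edges with this sum has $p$ and $q$ as its only vertices of odd degree. Each connected component has an even number of such vertices, so the set contains a path from $p$ to $q$. This proves the claim.

Fix $o\in X$ and send $p$ to $[f_{e_p+e_o}]$. The squared distance between the images of $p$ and $q$, divided by $2-2\rho$, equals $(1-\rho^{\delta(p,q)})/(1-\rho)$. This tends to $\delta(p,q)$ as $m\to\infty$. ∎
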